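\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\p{\partial}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title{Dispersive deformations of Hirota type equations\\
and genus three theta-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every non-degenerate, non-linearizable integrable equation of the
dispersionless Hirota type in three variables is the limit of a unique bilinear
equation. This bilinear equation has $N$-soliton solutions for all $N$ and a Lax
pair to all orders in the dispersion parameter. Its symbol is a theta-function
of a hyperelliptic curve of genus three, or a degeneration of one. In
particular, the generic equation of the class, which says that a theta-constant
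of the Hessian vanishes, is the limit of the integrable lattice equation
$\sum_{n\in \ZZ^3}\tau (x+n)\tau (x-n)=0$.
\end{abstract}

\tableofcontents

\section{Introduction}

Equations of the dispersionless Hirota type,
\beq\label{hir}
\Phi (U)=0,\qquad U=(F_{ij}),\quad F_{ij}=\p_{x_i}\p_{x_j}F,
\eeq
for a function $F(x_1,x_2,x_3)$, first appeared as limits of bilinear equations
for tau-functions. The best known example is the dispersionless KP equation
$2F_{22}-2F_{13}+F_{11}^2=0$. E.Ferapontov, L.Hadjikos and K.Khusnutdinova
\cite{FHK} proved that the non-degenerate equations (\ref{hir}) integrable by
the method of hydrodynamic reductions form a 21-dimensional family. The group
$Sp(6)$ acts on this family, by fractional linear transformations of $U$, with
an open orbit. The equation of this orbit, called the master equation, was
parametrized by A.Odesskii and V.Sokolov \cite{OS}. F.Cl\'ery and E.Ferapontov
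\cite{CF} identified it with the vanishing of a genus three theta-constant:
\beq\label{master}
\sum_{n\in \ZZ^3}e^{U(n,n)}=0,\qquad U(n,n)=\sum_{i,j}F_{ij}n_in_j .
\eeq

The dispersive deformation problem goes in the opposite direction: given an
integrable dispersionless equation, find an integrable equation with dispersion
which has it as a limit. V.Zakharov \cite{Zakharov} approached it by quantizing
Lax pairs. A perturbative method was developed in \cite{FMN} and applied to
difference equations in \cite{FNR}. For the class (\ref{hir}), the answers known
to us are special equations, such as the KP, BKP and 2D Toda equations and the
difference equations of Hirota and Miwa \cite{Hirota,Hietarinta,Miwa}. Their
limits lie in degenerate orbits. We know of no earlier deformation of the master
equation, or of the equations with modular coefficients listed in \cite{CF}.

In this paper we solve the problem for the whole class. Our solution has a parallel in the
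work of V.Akhmedova and A.Zabrodin \cite{AZ} (see also \cite{Takasaki,SZ}), who
brought the dispersionless DKP hierarchy to the form
\beq\label{az}
(z_1^{-1}-z_2^{-1})\,e^{\nabla (z_1)\nabla (z_2)F}=
\frac{\theta_1(u(z_1)-u(z_2))}{\theta_4(u(z_1)-u(z_2))}\,.
\eeq
There the second derivatives of $F$ determine a curve, whose modulus is a
dynamical variable, and their exponential is a quotient of theta-functions. Up
to an elementary factor this quotient is $E(p,q)/E(p,\iota q)$, where $E$ is the
prime form and $\iota$ is the shift by a half-period. The same quotient,
with $\iota$ the hyperelliptic involution of a curve of genus three, appears
in the phase shifts of our solitons.

We work over $\CC$. Equation (\ref{hir}) is non-degenerate if the characteristic
quadratic form of its linearization has rank 3, and linearizable if it is
$Sp(6)$-equivalent to a linear equation. Subtracting a quadratic form from $F$,
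we place the base point at $U=0$. The main result is as follows.

\medskip
\noindent
{\it Let (\ref{hir}) be a holomorphic integrable equation which is
non-degenerate at $U=0$ and is not linearizable. Then:
\begin{itemize}
\item[a)] There is an even entire function $P(k_1,k_2,k_3)$, unique up to a
constant factor, such that (\ref{hir}) is the limit as $\hbar \to 0$ of
\beq\label{bil}
P(\hbar D)\,\tau \cdot \tau =0,\qquad \tau =e^{F/\hbar^2}.
\eeq
\item[b)] Equation (\ref{bil}) has $N$-soliton solutions, with $3N$ free
parameters, for every $N$.
\item[c)] There are entire functions $Q_1,Q_2$ such that the linear problems
\beq\label{lin}
Q_a(\hbar D)\,(\psi \tau )\cdot \tau =0,\qquad a=1,2,
\eeq
form a Lax pair for (\ref{bil}) to all orders in $\hbar$, in the sense of
(\ref{lax}), (\ref{Z}) below.
\end{itemize}}

\noindent
For the master equation, (\ref{bil}) can be written without any parameters:
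\beq\label{latt}
\sum_{n\in \ZZ^3}\tau (x+\hbar n)\,\tau (x-\hbar n)=0.
\eeq

Several ingredients are borrowed. The kernel on the curve goes back to F.Klein
\cite{Klein}. Our key identity is a determinant formula of the
Frobenius--Stickelberger kind, cf.\ \cite{Fay,Onishi,Nakayashiki}. Testing
differential identities on superpositions of waves is in the spirit of the
symbolic method \cite{MN}. Lattice sums resembling (\ref{latt}) occur for
particular partition functions in the blow-up equations \cite{NY}, and sums over
filling fractions were used in \cite{BE} to introduce dispersion into the theory
of spectral curves.

\section{Bilinear equations and their dispersionless limits}

\subsection{The limit equation}

The Hirota operators are defined by
$P(\hbar D)f\cdot g=P(\p_s)f(x+\hbar s)g(x-\hbar s)|_{s=0}$. Put
$$
W(s)=\frac{\tau (x+\hbar s)\tau (x-\hbar s)}{\tau (x)^2}=
\exp \Bigl (U(s,s)+\sum_{m\geq 2}\frac{2\hbar^{2m-2}}{(2m)!}(s\cdot \p )^{2m}F\Bigr ).
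$$
Let $P=P_2+P_4+\ldots$ be the expansion of $P$ in homogeneous forms. Equation
(\ref{bil}) reads $\HH =0$, where
\beq\label{H}
\HH =P(\p_s)W\bigr |_{s=0}=\Phi_P(U)+O(\hbar^2),\qquad
\Phi_P(U)=\sum_{m\geq 1}\frac{1}{m!}\,P_{2m}(\p_s)\,U(s,s)^m .
\eeq
Statement a) means that $\Phi_P$ is $\Phi$ times an invertible factor. The
linear part of $\Phi_P$ is $2P_2(\p )F$, so non-degeneracy means that $P_2$ has
rank 3.

We call an entire function admissible if it is bounded by $Ce^{C|k|^2}$ for some
$C$. Equivalently, its Taylor coefficient at $k^{\alpha}$ is bounded by
$C_1^{|\alpha |+1}/\sqrt{\alpha !}$ for some $C_1$. For admissible $P$, each
coefficient of the $\hbar$-expansion of $\HH$ is therefore a polynomial in the
higher derivatives of $F$, holomorphic in $U$ in a fixed neighbourhood of $0$.

Let $T$ be the tangent hyperplane of $\Phi_P=0$ at $U=0$. We claim that
{\it a form $q$ of degree $2m\geq 4$ is zero if $q(\p_s)U(s,s)^m=0$ for all
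$U\in T$.} Indeed, choose coordinates in which $P_2=k\cdot k$. Then $T$ is
spanned by the forms $s_is_j$ and $s_i^2-s_j^2$ with $i\neq j$. Their pairwise
products span all quartic forms. By induction, products of $m$ of them span all
forms of degree $2m$. By polarization, $q(\p_s)$ kills these products, so $q=0$.

This has two consequences. First, $P$ in a) is unique up to a factor. If $P$ and
$\tilde P$ give the same equation, rescale them so that $P_2=\tilde P_2$. The
lowest term of $\Phi_{P-\tilde P}$ then vanishes on $T$, and hence
$P=\tilde P$. Second, quartic forms in $k$ and quadratic forms on $T$ both make
up spaces of dimension 15. Hence the 2-jet of any non-degenerate equation at
$U=0$ is realized by a pair $(P_2,P_4)$, unique up to a common factor.

We will also use the effect of a Gaussian factor. For a symmetric matrix $C$,
the solution formula for the heat equation gives
\beq\label{gauss}
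\Phi_{e^{C(k,k)}P}(U)=\det (1-4CU)^{-1/2}\;\Phi_P\bigl (U(1-4CU)^{-1}\bigr ).
\eeq
Thus such a factor acts on the limit equation by an element of $Sp(6)$.

\subsection{Algebraic formulation}

Let $G(u,v)$ be a symmetric polynomial of degree at most 4 in each variable,
with $G(0,0)=1$. Write
$$
f(z)=G(z,z)=\prod_{j=1}^{8}(1-\lambda_jz),\qquad y(z)=\sqrt{f(z)},\quad y(0)=1.
$$
The $\lambda_j$ may coincide or vanish. In a disc around $0$ free of zeros of
$f$, define
\beq\label{A}
A(z)=\int_0^z(1,t,t^2)\frac{dt}{y(t)}\,,\qquad
\varphi (z)=\int_0^z\Bigl (\frac{1}{y(t)}-1\Bigr )\frac{dt}{t}\,,
\eeq
\beq\label{b}
b(u,v)=\int_0^u\!\!\int_0^v\Bigl (\frac{G(t,t')}{y(t)y(t')}-1\Bigr )
\frac{dt\,dt'}{2(t-t')^2}\,.
\eeq
The last integrand is regular, because the bracket is symmetric and vanishes on
the diagonal. We extend $A$ and $\varphi$ linearly, and $b$ bilinearly, to
divisors $\sum_l\epsilon_l[z_l]$, $\epsilon_l=\pm 1$.

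The symbol $P=P_G$ is specified by
\beq\label{P}
P(A(\dd ))=e^{-b(\dd ,\dd )/2}\,
\frac{\prod_{i,j=1}^{2}(u_i-v_j)}{\prod_{i=1}^2\sqrt{y(u_i)y(v_i)}}\,,
\qquad \dd =[u_1]+[u_2]-[v_1]-[v_2].
\eeq
For each $\lambda =\lambda_j$, another function $Q_{\lambda}$ is specified by
\beq\label{Q}
Q_{\lambda}(A(\ee ))=e^{-b(\ee ,\ee )/2-\varphi (\ee )/2}\,(u_1-v)(u_2-v)
\prod_{z=u_1,u_2,v}\sqrt{\frac{1-\lambda z}{y(z)}}\,,
\eeq
where $\ee =[u_1]+[u_2]-[v]$. We set
\beq\label{Q12}
Q_1=Q_{\lambda_1},\qquad
Q_2=\frac{Q_{\lambda_1}-Q_{\lambda_2}}{\lambda_1-\lambda_2}\,.
\eeq
It is not obvious that such functions exist. We will see that
{\it $P,Q_1,Q_2$ exist and are admissible for all values of the parameters
$(G,\lambda_1,\ldots ,\lambda_8)$, that they depend on them holomorphically, and
that $P$ is even.}

Granting this, let us find their first terms. Give $k_m$ the weight $m$. We have
$$
A_m(\ee )=(u_1^m+u_2^m-v^m)/m+\mbox{terms of higher degree}.
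$$
The lowest terms of (\ref{Q}) for $Q_1$ and $Q_2$ are $R=(u_1-v)(u_2-v)$ and
$-\frac12(u_1+u_2+v)R$. Therefore, up to terms of higher weight,
\beq\label{Qlow}
Q_1=-k_2+\tfrac12k_1^2+\ldots ,\qquad
Q_2=k_3-\tfrac12k_1k_2-\tfrac1{12}k_1^3+\ldots
\eeq
Next, put $u_i=z_i+\varepsilon_i/2$, $v_i=z_i-\varepsilon_i/2$ in (\ref{P}), and
let ${\bf z}=(1,z,z^2)$. The vector
$A(u_i)-A(v_i)=\varepsilon_i{\bf z}_i/y(z_i)+\ldots$ is odd in $\varepsilon_i$.
The right hand side is
$$
\frac{\varepsilon_1\varepsilon_2}{y(z_1)y(z_2)}
\Bigl (\tfrac14(\varepsilon_1+\varepsilon_2)^2-(z_1-z_2)^2\Bigr )
\Bigl (1-\varepsilon_1\varepsilon_2\,\p_{z_1}\p_{z_2}b(z_1,z_2)+\ldots \Bigr ),
$$
where the omitted terms are divisible by $\varepsilon_1^2$ or $\varepsilon_2^2$.
Comparing the coefficients of $\varepsilon_1\varepsilon_2$ and
$\varepsilon_1^2\varepsilon_2^2$, we get
\beq\label{P24}
P_2=k_2^2-k_1k_3,\qquad
12\,P_4({\bf z}_1,{\bf z}_1,{\bf z}_2,{\bf z}_2)=G(z_1,z_2).
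\eeq
Here $P_4$ is regarded as a symmetric 4-linear form. The second relation
determines $P_4$. Indeed, if its left hand side vanishes for a quartic $q$, then
$q$ vanishes on the cone $P_2=0$, so $q=P_2\,C(k,k)$. The left hand side is then
a non-zero multiple of $(z_1-z_2)^2C({\bf z}_1,{\bf z}_2)$, whence $C=0$.

For example, $G=1$ gives $P=\frac1{12}k_1^4+k_2^2-k_1k_3$, which is the KP
equation. In this case (\ref{Qlow}) is exact, and (\ref{lin}) is the usual Lax
pair.

\subsection{Theta-functional formulation}

Call the parameters generic if the $\lambda_j$ are distinct and non-zero. Then
$y^2=f(z)$ is a smooth curve $\Gamma$ of genus three, and $A$ is its Abel map
based at the point $O=(0,1)$. Let $\Omega$ be a period matrix, and let $M$ be the
matrix such that $M\,dA$ is the normalized basis of differentials. Let $\delta$
be the even characteristic corresponding to the hyperelliptic pencil, so that
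$\theta [\delta ](0|\Omega )=0$. Then
\beq\label{theta}
P(k)=\mbox{const}\cdot e^{C(k,k)}\,\theta [\delta ](Mk|\Omega ),
\eeq
with a symmetric matrix $C$ defined in the appendix.

This function satisfies the following key identity. For $n\geq 2$ and
$\dd =\sum_{i=1}^n([u_i]-[v_i])$,
\beq\label{key}
P(A(\dd ))=c_n\,
\frac{e^{-b(\dd ,\dd )/2}\;\Delta_n}
{\prod_{i<j}(u_i-u_j)(v_i-v_j)\,\prod_i\sqrt{y(u_i)y(v_i)}}\,.
\eeq
Here $c_n$ is a constant and $\Delta_n$ is the $2n\times 2n$ determinant with
the rows
\beq\label{rows}
\bigl (1,\,z,\,\ldots ,\,z^{n+1},\;\epsilon y(z),\,\epsilon zy(z),\,\ldots ,\,
\epsilon z^{n-3}y(z)\bigr ),
\eeq
taken for $z=u_1,\ldots ,u_n$ with $\epsilon =1$, and for $z=v_1,\ldots ,v_n$
with $\epsilon =-1$. For $n=2$ it is the Vandermonde determinant. Thus
(\ref{key}) contains (\ref{P}), once the constant in (\ref{theta}) is suitably
chosen.

The functions $Q_{\lambda}$ come from the branch points. Let
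$w=(1/\lambda ,0)\in \Gamma$, and continue $A(v)$ and $b(u,v)$ in $v$ along a
path from $O$ to $w$. There is a constant vector $c$ such that
\beq\label{bw}
2b(u,w)=-\varphi (u)-\log (1-\lambda u)-c\cdot A(u),
\eeq
and (\ref{Q}) is satisfied by
\beq\label{Qtheta}
Q_{\lambda}(k)=\mbox{const}\cdot e^{c\cdot k/2}\,P(k-A(w)).
\eeq
Formulas (\ref{key}), (\ref{bw}), (\ref{Qtheta}) are proved in the appendix. The
extension of $P,Q_1,Q_2$ to non-generic parameters is also carried out there.

\subsection{Every integrable equation occurs}

We use two published results.
\begin{itemize}
\item[(i)] \cite{FHK} (see also \cite[Section 2.1]{CF}). Write a non-degenerate
equation as $F_{22}=h$, where $h$ depends on the other five entries of $U$. It
is integrable if and only if $h$ satisfies a certain system
$d^3h={\cal R}(dh,d^2h)$, where ${\cal R}$ is rational and is regular for
non-degenerate $dh$. In particular, an integrable equation is determined by its
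2-jet at one point. Integrability is invariant under $Sp(6)$.
\item[(ii)] \cite{CF}. For an even characteristic $\delta$, the equation
$\theta [\delta ](0|U)=0$, which defines a component of the hyperelliptic
divisor in genus three, is integrable.
\end{itemize}

The symbol $\theta [\delta ](Mk|\Omega )$ has the limit equation
$$
\theta [\delta ](0|\Omega +4\pi i\,MUM^{t})=0,
$$
as one sees term by term from its Fourier series. By (\ref{gauss}) and (ii), the
equation $\Phi_{P_G}=0$ is integrable for generic parameters. Its Taylor
coefficients are continuous in $G$, and its 1-jet does not depend on $G$. Hence
it satisfies the system in (i) for all $G$.

Now let (\ref{hir}) be as in the main statement, and let $(P_2,P_4)$ realize its
2-jet. Suppose that $P_4=P_2\,C(k,k)$. By (\ref{gauss}), the symbol
$e^{C(k,k)}P_2$ gives a linearizable equation with the same 2-jet. By (i) the
two equations coincide, which is excluded.

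So $P_4$ does not vanish on the cone $P_2=0$. After a linear change of $x$, we
may assume that $P_2=k_2^2-k_1k_3$ and $P_4(1,0,0)=\frac1{12}$. Define $G$ by
the second formula in (\ref{P24}). Then $G(0,0)=1$, and $P_G$ begins with
$P_2+P_4$. The integrable equations $\Phi =0$ and $\Phi_{P_G}=0$ have the same
2-jet, so they coincide. This proves a).

The deformation does have dispersion: since $P_2$ does not divide $P_4$, the
dispersion surface $P(k)=0$ is not a cone.

\section{Integrability of the deformed equations}

\subsection{Multi-soliton solutions}

In this subsection and the next one, $\hbar =1$. Take distinct points $p_i,q_i$,
$i=1,\ldots ,N$, in our disc and arbitrary amplitudes $a_i$. Put
$\dd_i=[p_i]-[q_i]$ and
\beq\label{K}
k^{(i)}=A(\dd_i),\qquad
K_{ij}=\frac{(p_i-p_j)(q_i-q_j)}{(p_i-q_j)(q_i-p_j)}\;e^{2b(\dd_i,\dd_j)}.
\eeq
For a smooth curve, $K_{ij}$ is the cross-ratio formed from the function
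$E(p,q)/E(p,\iota q)$, up to the exponential of a bilinear form in
$k^{(i)},k^{(j)}$. This is the counterpart of (\ref{az}). We claim that
\beq\label{sol}
\tau =\sum_{I\subset \{1,\ldots ,N\}}\;\prod_{i\in I}a_ie^{k^{(i)}\cdot x}
\prod_{i<j,\;i,j\in I}K_{ij}
\eeq
solves (\ref{bil}). By continuity, we may take the parameters to be generic.

Consider a monomial in the amplitudes which contains exactly $n$ of them to the
first power, say $a_1,\ldots ,a_n$. Its coefficient in $P(D)\tau \cdot \tau$ is
a multiple of Hirota's sum
\beq\label{sum}
\sum_{\sigma \in \{\pm 1\}^n}P\Bigl (\sum_{i=1}^n\sigma_ik^{(i)}\Bigr )
\prod_{i<j,\;\sigma_i=\sigma_j}K_{ij}.
\eeq
For $n=0,1$ this vanishes by (\ref{P}) with $u_2=v_2$. For $n\geq 2$, apply
(\ref{key}) with $(u_i,v_i)=(p_i,q_i)$ if $\sigma_i=1$, and
$(u_i,v_i)=(q_i,p_i)$ if $\sigma_i=-1$.

In the resulting expression, the exponent contains $b(\dd_i,\dd_j)$, $i<j$, with
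the coefficient $-\sigma_i\sigma_j+(1+\sigma_i\sigma_j)=1$. The rational factors
belonging to the pair $i<j$ combine into $1/((p_i-q_j)(q_i-p_j))$ in both cases
$\sigma_i=\pm \sigma_j$. So only the determinant depends on $\sigma$. Restoring
the order $p_1,\ldots ,p_n,q_1,\ldots ,q_n$ of its rows, we find that
(\ref{sum}) is proportional to
$$
\sum_{\sigma \in \{\pm 1\}^n}\sigma_1\cdots \sigma_n\,\tilde \Delta (\sigma ).
$$
Here $\tilde \Delta$ has the rows (\ref{rows}), with $\epsilon =\sigma_i$ at
$p_i$ and $\epsilon =-\sigma_i$ at $q_i$. Only $n-2$ columns contain $\sigma$,
so $\tilde \Delta$ is a polynomial in $\sigma$ of degree at most $n-2$. Each of
its monomials omits some $\sigma_i$, and the sum is zero. This proves b).

\subsection{The linear problems}

Let $\tau'$ be obtained from (\ref{sol}) by multiplying it by $e^{A(p)\cdot x}$
and replacing $a_i$ by $a_iB_i$, where
\beq\label{B}
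B_i=\frac{p-p_i}{p-q_i}\;e^{2b(p,\dd_i)+\varphi (\dd_i)}.
\eeq
We claim that for every $p$ in the disc, other than the $q_i$,
\beq\label{wave}
Q_1(D)\,\tau'\cdot \tau =Q_2(D)\,\tau'\cdot \tau =0.
\eeq
Thus $\psi =\tau'/\tau$ solves (\ref{lin}). Again we may take generic parameters.

Add a soliton with the data $(p_0,q_0,a_0)$, where $p_0=p$. The term of the
bilinear equation linear in $a_0$ is $2P(D)\tau_0\cdot \tau$, where
$$
\tau_0=e^{k^{(0)}\cdot x}\,\tau \bigr |_{a_i\to a_iK_{0i}}.
$$
So $P(D)\tau_0\cdot \tau =0$. Continue this identity in $q_0$ to the branch point
$w$. By (\ref{bw}), $K_{0i}$ becomes $B_ie^{c\cdot k^{(i)}}$. Hence $\tau_0$
becomes a constant multiple of $e^{-A(w)\cdot x}\tau'(x+c)$. After the shift
$x\to x-c/2$, the identity takes the form
$$
e^{c\cdot D/2}P(D-A(w))\,\tau'\cdot \tau =0.
$$
By (\ref{Qtheta}), this is $Q_{\lambda}(D)\tau'\cdot \tau =0$. The function
$\tau'$ is the same for $\lambda_1$ and $\lambda_2$, which gives (\ref{wave}).

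\subsection{The compatibility condition}

We now restore $\hbar$ and pass from solitons to arbitrary solutions. Write
$F_{\alpha}=\p^{\alpha}F$ and $\xi_j=\hbar \p_{x_j}$. Operators, with the $\xi_j$
placed on the right, are elements of the algebra
$$
{\cal A}=\CC [[\xi ,U]]\,[F_{\alpha}:|\alpha |\geq 3]\,[[\hbar ]],\qquad
X\circ Y=\sum_{\alpha}\frac{\hbar^{|\alpha |}}{\alpha !}\,
\p_{\xi}^{\alpha}X\;\p_x^{\alpha}Y .
$$
Assign the degree $|\alpha |-2$ to $F_{\alpha}$, the degree $-1$ to $\hbar$, and
the degree $0$ to $\xi$. After division by $\tau^2$, equations (\ref{lin}) read
$L_a\psi =0$, where
\beq\label{L}
L_a=Q_a(\xi +\p_s)W\bigr |_{s=0}=Q_a(\xi )+
\sum_{i,j}F_{ij}\,\p_{\xi_i}\p_{\xi_j}Q_a(\xi )+O(U^2)+O(\hbar^2).
\eeq
Both $L_a$ and $\HH$ have degree $0$.

Modulo $\hbar$, the $L_a$ depend only on $\xi$ and $U$. By (\ref{Qlow}), they can
replace $\xi_2,\xi_3$ as coordinates. Hence any element of ${\cal A}$ can be
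divided by $L_1,L_2$, order by order in $\hbar$, with a remainder independent of
$\xi_2,\xi_3$. In particular,
\beq\label{lax}
\hbar^{-1}[L_1,L_2]=M_1\circ L_1+M_2\circ L_2+Z,
\eeq
where $M_1,M_2,Z$ have degree $1$ and $Z$ does not depend on $\xi_2,\xi_3$. The
compatibility condition of the linear problems is $Z=0$. The precise form of
statement c) is
\beq\label{Z}
Z=\sum_{\alpha}\zeta_{\alpha}\,\p^{\alpha}\HH ,\qquad
\zeta_{\alpha}=O(\hbar^{|\alpha |-1}),\qquad
\zeta_{(1,0,0)}\bigr |_{\xi =U=\hbar =0}=\tfrac12\,.
\eeq

To prove it, recall that $\HH =2F_{22}-2F_{13}+\ldots$. Therefore the
$\p^{\alpha}\HH$ can replace the $F_{\alpha +(0,2,0)}$ as generators of
${\cal A}$. Modulo $\hbar$ this substitution is triangular, if the derivatives
are ordered first by $|\alpha |$ and then by $\alpha_2$. It follows that
$$
Z=\bar Z+\sum_{\alpha}\zeta_{\alpha}\,\p^{\alpha}\HH ,
$$
where $\bar Z$ involves only $\hbar$, $\xi_1$ and the $F_{\alpha}$ with
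$\alpha_2\leq 1$. We may take $\zeta_{\alpha}$ of degree $1-|\alpha |$, which
gives the estimate in (\ref{Z}). The essential point is that $\bar Z=0$. This is
deduced from (\ref{wave}) in the appendix.

It remains to compute $\zeta_{(1,0,0)}$. Let $Q_a^{(d)}$ be the part of $Q_a$ of
ordinary degree $d$. Setting $\xi =U=\hbar =0$ in (\ref{lax}) and using
(\ref{L}), we get
$$
2\bigl (Q_1^{(1)}Q_2^{(2)}-Q_2^{(1)}Q_1^{(2)}\bigr )(k)=
2P_2(k)\sum_{|\alpha |=1}\zeta_{\alpha}k^{\alpha}.
$$
By (\ref{Qlow}), the part of weight 5 on the left is $k_1P_2$. Hence
$\zeta_{(1,0,0)}=\frac12$ at this point, and (\ref{Z}) is proved.

Thus $Z=0$ on every formal solution $F\in \CC [[x,\hbar ]]$ of (\ref{bil}) with
$U=0$ at $x=\hbar =0$. Conversely, suppose that such a series $F$ satisfies
$Z=0$. Setting $\xi =0$ in (\ref{Z}), we see that the leading coefficient of the
$\hbar$-expansion of $\HH$ obeys a homogeneous linear equation of the first
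order, for which the plane $x_1=0$ is non-characteristic. So $\HH =0$ everywhere
as soon as $\HH =0$ on this plane. The same proviso is familiar for the KP
equation, whose Lax pair yields the $x_1$-derivative of the bilinear equation.

\subsection{Two explicit examples}

Take any smooth hyperelliptic curve of genus three. Choose the basis of cycles
so that $\delta =0$, and choose $G$ so that $C=0$ in (\ref{theta}) (see the
appendix). After a linear change of $x$,
$$
P(k)=\sum_{n\in \ZZ^3}e^{\pi i\Omega (n,n)+n\cdot k}.
$$
Absorbing the factor $e^{\pi i\Omega (x,x)/2\hbar^2}$ into $\tau$ turns
(\ref{bil}) into (\ref{latt}), whose limit is (\ref{master}). The moduli of the
curve have disappeared from the equation and now label its Gaussian solutions.
The products of these Gaussians with the functions (\ref{sol}), taken at
$x/\hbar$, are exact solutions of (\ref{latt}), and the lattice sum converges
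absolutely on them.

An elliptic example is the differential-difference equation
\beq\label{ell}
\sum_{n\in \ZZ}D_{1}\,\tau (x_1,x_2+\hbar ,x_3+n\hbar )\cdot
\tau (x_1,x_2-\hbar ,x_3-n\hbar )=0.
\eeq
For ${\rm Re}\,F_{33}<0$ its limit is
$$
\sum_{n\in \ZZ}(F_{12}+nF_{13})\,e^{2nF_{23}+n^2F_{33}}=0.
$$
After rescaling $F$ and $x_3$, this is the integrable equation of
\cite[Section 4.1]{CF}. As in (\ref{az}), it involves a Jacobi theta-function
whose modulus is dynamical. It is non-degenerate at a general point, and it is
not linearizable because it is not algebraic. Absorb into $\tau$ the Gaussian
corresponding to such a point. By the uniqueness in a), equation (\ref{ell})
then becomes one of our equations. Hence it has $N$-soliton solutions and a Lax
pair.

\section{Concluding remarks}

The integrable equations of the dispersionless Hirota type in three variables
all have integrable dispersive counterparts, provided that they are
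non-degenerate and not linearizable. These counterparts are governed by one
symmetric biquartic polynomial $G$.

The uniqueness in a) has a consequence for bilinear equations themselves. If the
dispersionless limit of such an equation is non-degenerate, non-linearizable and
integrable, then the equation has $N$-soliton solutions and a Lax pair. No
further conditions arise at higher orders in $\hbar$. In particular, the KP, BKP
and 2D Toda equations and the equations of Hirota and Miwa are members of the
family $P_G$.

The soliton solutions are exact, but the statement about the Lax pair for
general solutions concerns formal series in $\hbar$. We make no claim about
their convergence. Also, in \cite{FMN} a deformation is called integrable if it
inherits all hydrodynamic reductions of its limit. We have proved integrability
in the sense of solitons and Lax pairs, and have not studied this other
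property. It would be interesting to verify it, starting with the one-variable
reductions, which in the setting of \cite{AZ} are described by the elliptic
L\"owner equation.

\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}
\def\theequation{A\arabic{equation}}
\setcounter{equation}{0}

\subsection*{Theta-functions and the prime form}

In the first three parts of the appendix the parameters are generic. We use the
following standard facts \cite[Chapters I, II]{Fay}.

The prime form $E(u,v)$ vanishes only on the diagonal. In the coordinate $z$ near
$O$ it equals $(u-v)e(u,v)/\sqrt{du\,dv}$, where $e$ is symmetric and
$e(u,u)=1$. The expression $d_ud_v\log E$ is a symmetric bidifferential on
$\Gamma$, whose only singularity is a double pole on the diagonal with
biresidue $1$. For $\dd =\sum_{i=1}^n([u_i]-[v_i])$, the expression
\beq\label{Psi}
\Psi =\theta [\delta ](MA(\dd )|\Omega )\,
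\frac{\prod_{i<j}E(u_i,u_j)E(v_i,v_j)}{\prod_{i,j}E(u_i,v_j)}
\eeq
is, in each variable, a meromorphic section of the spin bundle corresponding to
$\delta$. In our case this bundle has the holomorphic section $\sqrt{dz/y}$,
with simple zeros at the two points $\infty_{\pm}$ over $z=\infty$.

Klein's bidifferential
$$
\Bigl (1+\frac{G(u,v)}{y(u)y(v)}\Bigr )\frac{du\,dv}{2(u-v)^2}
$$
has the same singularity as $d_ud_v\log E$ and no others. Indeed, the bracket has
a double zero at $v=\iota u$, and regularity at infinity follows from the bound
on the degree of $G$. So the two bidifferentials differ by a holomorphic one,
and there is a symmetric matrix $C$ such that
\beq\label{C}
\p_u\p_v\log e(u,v)=\p_u\p_vb(u,v)+2C(A'(u),A'(v)).
\eeq
This is the matrix in (\ref{theta}). Adding $4(u-v)^2C({\bf u},{\bf v})$ to $G$
preserves the curve and makes $C$ zero.

\subsection*{Proof of the key identity}

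Divide $\Psi$ by $\sqrt{dz/y}$ in each of the $2n$ variables, and multiply it by
$\prod_{i,j}(u_i-v_j)$. In each variable, the result $\Psi_1$ is a function on
$\Gamma$ with poles of order at most $n+1$ at $\infty_{\pm}$ and no other poles.
For $n\geq 2$ such functions form a space of dimension $2n$, with the basis
$$
1,\,z,\,\ldots ,\,z^{n+1},\qquad y,\,zy,\,\ldots ,\,z^{n-3}y .
$$

Regard $\Psi_1$ as a function of the $2n$ points
$u_1,\ldots ,u_n,\iota v_1,\ldots ,\iota v_n$. It vanishes whenever two of them
coincide. For $u_i=u_j$ and $v_i=v_j$ this is due to the prime forms, and for
$u_i=\iota v_j$ it is due to the factor $u_i-v_j$. A function from our space is
determined, up to a factor, by vanishing at $2n-1$ general points. Hence
$\Psi_1/\Delta_n$ is independent of each variable, and is a constant.

Now let all the points be near $O$, and write $\dd =\sum_l\epsilon_l[z_l]$. The
factors $e$ in (\ref{Psi}) combine into
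$$
\exp \Bigl (\tfrac12\sum_{l,m}\epsilon_l\epsilon_m\log e(z_l,z_m)\Bigr )=
\exp \Bigl (\tfrac12b(\dd ,\dd )+C(A(\dd ),A(\dd ))\Bigr ).
$$
Here we have used (\ref{C}). Functions of a single variable drop out because
$\dd$ has degree zero. This gives (\ref{key}). The constant $c_2$ is not zero,
since for $n=2$ the vectors $A(\dd )$ fill an open subset of $\CC^3$.

\subsection*{Continuation to a branch point}

Choose a path from $O$ to $w$ in the affine part of $\Gamma$ which avoids
$\iota O$. For $u$ near $O$, the differential $\p_u\p_vb(u,v)\,dv$ has its only
pole at $v=\iota u$. So $b(u,v)$ continues along the path.

We have $G(v,v)=f(v)$ and $\p_uG(u,v)|_{u=v}=\frac12f'(v)$. Therefore
$$
\frac{G(u,v)}{(u-v)^2\,y(v)}=\p_v\frac{y(v)}{u-v}+\frac{g(u,v)}{y(v)}\,,
$$
where $g$ is a polynomial of degree at most 2 in $u$. Integrating from $O$ to $w$
and using $y(w)=0$, we obtain
$$
2\p_ub(u,w)=-\frac{1}{u\,y(u)}+\frac1u-\frac{1}{u-1/\lambda}-c\cdot A'(u),
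\qquad c\cdot {\bf u}=-\int_O^w\frac{g(u,v)}{y(v)}\,dv .
$$
Since $b(0,w)=0$, this is (\ref{bw}).

Next, write (\ref{P}), with $v_1=v$, in the form
$$
P(A(\ee )-A(v_2))=\gamma (v_2)\,e^{-b(\ee ,\ee )/2+b(\ee ,v_2)}\,
\frac{(u_1-v)(u_2-v)(u_1-v_2)(u_2-v_2)}{\sqrt{y(u_1)y(u_2)y(v)}}\,,
$$
where $\gamma$ does not depend on $\ee$. Continue this identity to $v_2=w$. The
left hand side and the coefficient of $\gamma$ are holomorphic there, and
neither vanishes identically in $\ee$. So $\gamma (w)$ is finite and non-zero.
By (\ref{bw}),
$$
e^{b(\ee ,w)}\Bigl (u_1-\frac1{\lambda}\Bigr )\Bigl (u_2-\frac1{\lambda}\Bigr )=
\lambda^{-2}\,e^{-\varphi (\ee )/2-c\cdot A(\ee )/2}
\prod_{z=u_1,u_2,v}\sqrt{1-\lambda z}\,.
$$
Hence the function (\ref{Qtheta}) satisfies (\ref{Q}).

\subsection*{Passing to singular curves}

The parameters $(G,\lambda_1,\ldots ,\lambda_8)$ form an affine space. Indeed,
$G$ is determined by $f$ up to adding $(u-v)^2$ times a symmetric biquadratic
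polynomial. The Taylor coefficients of $A$, and of the right hand sides of
(\ref{P}) and (\ref{Q}), are polynomials on this space.

For the divisors in (\ref{P}) and (\ref{Q}), the lowest term of $A_m$ is
$\pi_m/m$, where $\pi_m=\sum_l\epsilon_lz_l^m$. In both cases
$\pi_1,\pi_2,\pi_3$ are algebraically independent. So the substitution
$k_m=\pi_m/m$ is an injective linear map on polynomials of a given weight, and
it does not depend on the parameters. Comparing terms of degree $d$ in (\ref{P})
or (\ref{Q}) expresses the image of the part of weight $d$ through the parts of
lower weight.

By induction on $d$, the functions $P$ and $Q_{\lambda_j}$ are unique, and their
Taylor coefficients are polynomials in the parameters. They thus extend, as
formal series satisfying (\ref{P}) and (\ref{Q}), to all values of the
parameters. By uniqueness, $Q_{\lambda_1}=Q_{\lambda_2}$ when
$\lambda_1=\lambda_2$. So the coefficients of $Q_2$ are polynomials too.

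By (\ref{theta}) and (\ref{Qtheta}), the coefficients of $P,Q_1,Q_2$ obey the
bound $C_1^{|\alpha |+1}/\sqrt{\alpha !}$ uniformly on compact sets of generic
parameters. The non-generic parameters form a hypersurface. Any point of it is
the centre of a complex disc whose boundary avoids the hypersurface, and the
same holds for small translates of this disc. By the maximum principle, the
bound holds locally uniformly everywhere. Hence $P,Q_1,Q_2$ are admissible and
holomorphic in the parameters. Evenness of $P$ follows by continuity.

\subsection*{Vanishing of the remainder}

Here we prove that $\bar Z=0$. The parameters are arbitrary.

Fix distinct non-zero points $z_1,\ldots ,z_N$ of the disc and numbers
$t_1,\ldots ,t_N$. In (\ref{sol}) and (\ref{B}), replace $x$ by $x/\hbar$ and put
$$
q_i=z_i,\qquad p_i=z_i+\hbar t_i,\qquad a_i=\eta_i/\hbar^2 .
$$
The $\eta_i$ are commuting variables with $\eta_i^2=0$. Expand everything in
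$\hbar$ and $p$. Then
$$
k^{(i)}/\hbar =\kappa_i+O(\hbar ),\quad \kappa_i=\frac{t_i\,{\bf z}_i}{y(z_i)}\,,
\qquad K_{ij}=1+O(\hbar^2),\qquad B_i=1+O(\hbar ).
$$

Since $\eta_i^2=0$, the logarithm of $\tau$ is given by the Mayer expansion
$$
\log \tau =\sum_{I\neq \emptyset}\;\prod_{i\in I}a_ie^{k^{(i)}\cdot x/\hbar}
\sum_{\cal G}\;\prod_{(ij)\in {\cal G}}(K_{ij}-1),
$$
where ${\cal G}$ runs over connected graphs with the vertex set $I$. Such a graph
has at least $|I|-1$ edges. Hence $F=\hbar^2\log \tau$ contains no negative
powers of $\hbar$, and
\beq\label{Flin}
F=\sum_i\eta_ie^{\kappa_i\cdot x}\qquad
\mbox{modulo $\hbar$ and the products $\eta_i\eta_j$.}
\eeq
Replacing $a_i$ by $a_iB_i$ changes $F$ by $O(\hbar )$. Therefore
$\psi =\tau'/\tau =e^{S/\hbar}$, where $S$ is also a power series in $\hbar$,
and $S=A(p)\cdot x$ modulo the $\eta_i$.

For this $F$ the Hessian is nilpotent, and $A(p)=O(p)$. So the algebra
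${\cal A}$ acts on the functions $e^{A(p)\cdot x/\hbar}\chi$, where $\chi$ is a
polynomial in the $\eta_i$ with coefficients in $\CC [[p,x]]((\hbar ))$. For
$X\in {\cal A}$, the function $\psi^{-1}X\psi$ is a power series in $\hbar$. Its
constant term is the value of $X$ at $\xi =\nabla S$, $\hbar =0$.

We know that $\HH =0$ and $L_1\psi =L_2\psi =0$. By (\ref{lax}), it follows that
$\bar Z\psi =0$. Suppose that $\bar Z=\hbar^mZ_m+\ldots$ with $Z_m\neq 0$. Then
\beq\label{Zm}
Z_m(\p_{x_1}S,\,F_{\alpha})\bigr |_{\hbar =0}=0
\eeq
for all the solutions just constructed.

Expand $Z_m$ in the variables $F_{\alpha}$, $|\alpha |\geq 2$, $\alpha_2\leq 1$.
Let $Y$ be its lowest non-zero homogeneous part, and let $N$ be the degree of
$Y$. It is a polynomial in finitely many $F_{\alpha}$, with coefficients in
$\CC [[\xi_1]]$. Take the solution with exactly $N$ solitons, and extract the
coefficient of $\eta_1\cdots \eta_N$ in (\ref{Zm}) at $x=0$. By (\ref{Flin}),
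this coefficient is $N!$ times the polarization of $Y$, evaluated at
$\xi_1=A_1(p)$ and on the $N$ vectors $(\kappa_i^{\alpha})_{\alpha}$.

The $\kappa_i$ fill an open part of the cone $k_2^2=k_1k_3$. The monomials
$k^{\alpha}$ with $\alpha_2\leq 1$ are linearly independent there, so the
vectors $(\kappa^{\alpha})_{\alpha}$ span the space on which $Y$ is defined.
Also, $A_1(p)=p+O(p^2)$ is an invertible change of variable. Hence $Y=0$. This
contradiction shows that $\bar Z=0$.

\end{document}
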